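\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ricc}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disp}{\displaystyle}
\newcommand{\wmp}{(\mathrm{WMP}_\infty)}
\newcommand{\smp}{(\mathrm{SMP}_\infty)}
\newcommand{\slio}{(\mathrm{SL})}

\begin{document}

\title{\textbf{On volume growth, maximum principles at infinity and Keller-Osserman conditions: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnote{\textbf{Mathematics Subject Classification}: primary 35R01, 35B50, 35B53; secondary 58J05, 35B45, 35R45.}
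We give a short proof of the main theorem of Bianchini, Mari, Pucci and Rigoli on the weak maximum principle at infinity for
$$
\diver\left(\frac{\varphi(|\nabla u|)}{|\nabla u|}\nabla u\right)\ge b(x)f(u)l(|\nabla u|)
$$
on complete manifolds with controlled volume growth, including all the borderline cases. The proof consists of one pointwise estimate and two explicit test functions. It needs no Young or H\"older inequality and no iteration. The same estimate yields their explicit constants, one of which is improved, and their Liouville theorem under a Keller-Osserman condition. We also obtain their strong maximum principle at infinity from an explicit barrier.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected, complete, non-compact Riemannian manifold, let $r$ be the distance from a fixed origin, and let $B_R=\{r<R\}$. This note concerns the inequality
\begin{equation}\label{P}\tag{$P_\ge$}
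\Delta_\varphi u:=\diver\left(\frac{\varphi(|\nabla u|)}{|\nabla u|}\nabla u\right)\ge b(x)f(u)l(|\nabla u|)\qquad\text{on } M,
\end{equation}
and the corresponding equation $(P_=)$. The choices $\varphi(t)=t^{p-1}$ and $\varphi(t)=t/\sqrt{1+t^2}$ give the $p$-Laplacian and the mean curvature operator. With $\R^+=(0,\infty)$ and $\R^+_0=[0,\infty)$, we always assume
\begin{equation}\label{basic}
\begin{array}{l}
\varphi,l\in C(\R^+_0),\qquad \varphi(0)=0,\qquad \varphi,l>0\ \text{ on }\R^+,\\[0.1cm]
0<b\in C(M),\qquad f\in C(\R).
\end{array}
\end{equation}
Solutions are locally Lipschitz and are understood in the weak sense. We write $u^*=\sup_Mu$ and $u_*=\inf_Mu$.

B. Bianchini, L. Mari, P. Pucci and M. Rigoli studied \eqref{P} in the long paper \cite{BMPR}, later expanded into the monograph \cite{book} and surveyed in \cite{survey}. Our aim is a simpler proof of \cite[Thm. 5.4]{BMPR}, which they introduce as their main theorem on the weak maximum principle. We also treat two companion results. All numbering and comparisons refer to the January 2018 preprint. Its finite maximum principle, its compact support principle and its Liouville theorems under Ricci bounds are not discussed here.

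\subsection{The weak maximum principle $\wmp$}

The structural conditions are the following: for some $C>0$, $p,\bar p>1$, $\chi\ge0$ and $\mu\le\chi+1$,
\begin{equation}\label{structure}
\left\{\begin{array}{ll}
\varphi(t)\le Ct^{p-1}\ \text{ on }[0,1], & \quad\varphi(t)\le Ct^{\bar p-1}\ \text{ on }[1,\infty),\\[0.2cm]
b\ge C^{-1}(1+r)^{-\mu}\ \text{ on }M, & \quad l(t)\ge C^{-1}\varphi(t)t^{-\chi}\ \text{ on }\R^+.
\end{array}\right.
\end{equation}
Set $\zeta=\chi+1-\mu$. For $\sigma\ge0$ with $\chi\sigma\le\zeta$, define
$$
d_\sigma=\left\{\begin{array}{ll}
\disp\liminf_{R\to\infty}\frac{\log\vol(B_R)}{R^{\zeta-\chi\sigma}} & \text{if }\chi\sigma<\zeta,\\[0.4cm]
\disp\liminf_{R\to\infty}\frac{\log\vol(B_R)}{\log R} & \text{if }\chi\sigma=\zeta,
\end{array}\right.
\qquad
d^*_\sigma=\left\{\begin{array}{ll}
p-\sigma(p-1) & \text{if }\sigma\le1,\\[0.2cm]
\bar p-\sigma(\bar p-1) & \text{if }\sigma>1.
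\end{array}\right.
$$
The volume hypotheses of \cite{BMPR} can then be collected as
\begin{equation}\label{V}\tag{$V_\sigma$}
\left\{\begin{array}{ll}
d_\sigma<\infty & \quad\text{if }\chi>0,\\[0.1cm]
d_\sigma=0 & \quad\text{if }\chi=0,\ \mu<1,\\[0.1cm]
d_\sigma\le d_\sigma^* & \quad\text{if }\chi=0,\ \mu=1.
\end{array}\right.
\end{equation}

\begin{theorem}[{\cite[Thm. 5.4 and Rem. 5.5]{BMPR}}]\label{teo_main}
Assume \eqref{basic}, \eqref{structure} and $f(t)\ge C^{-1}$ for $t\gg1$. Let $\sigma\ge0$ satisfy $\chi\sigma\le\zeta$ and \eqref{V}. Let $u\in\lip_\loc(M)$ be a non-constant solution of \eqref{P} such that either
\begin{itemize}
\item[(i)] $\sigma=0$ and $u$ is bounded above, or
\item[(ii)] $\sigma>0$ and $u_+=o(r^\sigma)$ as $r\to\infty$.
\end{itemize}
Then $u^*<\infty$ and $f(u^*)\le0$. If $\chi\sigma=\zeta$ and $d_\sigma\le d_\sigma^*$, it is enough to require $u_+=O(r^\sigma)$ in (ii).

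Suppose in addition that $u$ solves $(P_=)$, that $tf(t)\ge C^{-1}|t|$ for $|t|\gg1$, and that $-u$ also meets the growth and volume hypotheses, possibly with another $\sigma$. Then $u$ is bounded and $f(u^*)\le0\le f(u_*)$.
\end{theorem}

Case (i) is the weak maximum principle at infinity $\wmp$, and case (ii) is an a-priori estimate for slowly growing solutions. The quantitative form of the theorem, \cite[Thm. 5.15]{BMPR}, is recovered in Theorem \ref{teo_constants} below.

\subsection{The strong Liouville property $\slio$}

Property $\slio$ asks that every non-negative solution of \eqref{P} be constant, whatever its growth. It follows from a Keller-Osserman condition on $f$.

\begin{theorem}[{\cite[Thm. 8.34]{BMPR}}, for $p=\bar p$]\label{teo_KO}
Assume \eqref{basic}, \eqref{structure} and $(V_0)$, and let $f(t)\ge C^{-1}t^\omega$ for $t\gg1$, with $\omega>\chi$. Then every non-constant solution $u\in\lip_\loc(M)$ of \eqref{P} satisfies $u^*<\infty$ and $f(u^*)\le0$. In particular, $\slio$ holds if $f>0$ on $\R^+$.
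\end{theorem}

\subsection{The strong maximum principle $\smp$}

In $\smp$ the differential inequality is only known where $|\nabla u|$ is small, and a curvature bound takes the place of the volume bound.

\begin{theorem}[{\cite[Thm. 1.14]{BMPR}}]\label{teo_SMP}
Let $m=\dim M\ge2$. Suppose that, away from the origin and its cut-locus,
\begin{equation}\label{ricci}
\Ricc(\nabla r,\nabla r)\ge-(m-1)\kappa^2(1+r^2)^{\alpha/2}
\end{equation}
for some $\kappa\ge0$ and $\alpha\ge-2$. Assume \eqref{basic}, $\varphi\in C^1(\R^+)$, $\varphi'>0$, and the bounds \eqref{structure}, with those on $\varphi$ and $l$ required only on $(0,1]$. Let $\mu\le\chi-\alpha/2$, and suppose that either $\chi>0$ or
$$
\chi=0,\qquad\alpha=-2,\qquad\bar\kappa:=\tfrac12\big(1+\sqrt{1+4\kappa^2}\big)\le\frac{p-1}{m-1}.
$$
Let $u\in C^1(M)$ be non-constant and bounded above, and let $\eta<u^*$, $\eps>0$. Then $\Omega_{\eta,\eps}=\{u>\eta,\ |\nabla u|<\eps\}$ is non-empty, and $\Delta_\varphi u\ge Kb(x)l(|\nabla u|)$ can hold on $\Omega_{\eta,\eps}$ only if $K\le0$.
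\end{theorem}

\subsection{Earlier proofs and the present method}

For the Laplacian, $\wmp$ is equivalent to stochastic completeness, for which A. Grigor'yan's volume test is classical, see \cite{grigoryan,PRSmem}. The integral method for nonlinear operators was developed in \cite{karp,PRSgafa,RSV,PRSmem} and extended to gradient terms in \cite{MRS,AMR}.

Following this method, \cite{BMPR} proves Theorem \ref{teo_main} by testing with a radial cut-off times a weight. The gradient of the cut-off is absorbed by two Young inequalities, on $\{|\nabla u|<1\}$ and on $\{|\nabla u|\ge1\}$, and three different weights cover the range of parameters. Theorem \ref{teo_KO} has a separate proof in six steps. It combines a three-term Young inequality adapted from \cite{FS} with the dyadic iteration of \cite{PRSgafa}. Among later works, \cite{ACR} treats the homogeneous inequality $\Delta_pu\ge Vu^{p-1}$ and \cite{QSX} the non-coercive one $-\Delta_pu\ge u^a|\nabla u|^q$, again by cut-offs and Young's inequality. We know of no earlier simplification of Theorems \ref{teo_main} and \ref{teo_KO}.

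Our test functions have no radial cut-off factor. They get compact support by truncation of a function of $u$ and $r$, as in the usual proof of comparison principles. The gradient of the truncated function is a non-negative multiple of $\nabla u-T\nabla r$, with $T$ explicit. Hence the points where $|\nabla u|\ge T$ contribute with the favourable sign and can be discarded. At the remaining points the flux is bounded in terms of $T$, so no Young inequality is called for.

Several ingredients come from the earlier proofs. The factor $\lambda$ in Section \ref{sec_basic}, the normalization of $u$ by a translation, and the weights built from $v=\mathrm{const}\cdot(1+r)^\sigma-u$ are in \cite{BMPR} and the works it builds on. Exponents that grow with the radius are taken from \cite{PRSgafa}. The comparison argument in Section \ref{sec_SMP} is the classical one, also used in \cite{BMPR}; only the barrier is different.

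The whole proof of Theorem \ref{teo_main} is contained in Section \ref{sec_basic} and Subsection \ref{sec_proof}.

\section{The basic integral inequality}\label{sec_basic}

From now on we write $t=|\nabla u|$ and $\varphi^*(T)=\max_{[0,T]}\varphi$. The letter $C$ denotes positive constants independent of the radius $R$. By \eqref{structure},
\begin{equation}\label{phistar}
\varphi^*(T)\le C(1+T)^{\bar p-1}\ \text{ for all }T,\qquad\varphi^*(T)\le CT^{p-1}\ \text{ for bounded }T.
\end{equation}
Let $u\in\lip_\loc(M)$ be non-constant, let $\Omega=\{u>\gamma\}$ be non-empty, and suppose that
\begin{equation}\label{level}
\Delta_\varphi u\ge Q:=k\,\varphi(t)\,t^{-\chi}\qquad\text{on }\Omega.
\end{equation}
Here $0<k\in C(\Omega)$, and we set $Q=0$ where $t=0$. Let $\lambda=\min\{(u-\gamma)_+,1\}$. Since $(u-\gamma)_+$ is not constant, $t>0$ on a subset of $\Omega$ of positive measure. We can therefore fix $R_0$ with
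\begin{equation}\label{mass}
I_0:=\int_{\Omega\cap B_{R_0}}\lambda Q>0.
\end{equation}

\begin{lemma}\label{lem_basic}
Let $0\le\Psi\in\lip_c(M)$ satisfy $\nabla\Psi=A\,(\nabla u-T\nabla r)$ a.e. on $\Omega\cap\{\Psi>0\}$, for some measurable functions $A,T\ge0$. Then
\begin{equation}\label{eq_basic}
\int_\Omega\lambda Q\Psi\le2\int_EAT\varphi^*(T),\qquad E=\big\{x\in\Omega:\ 0<k\Psi<2AT^{\chi+1}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\varphi(t)\nabla u/t$. We test \eqref{level} with $(\lambda\Psi-\eps)_+\in\lip_c(\Omega)$ and let $\eps\to0$. Since $\langle X,\nabla\lambda\rangle\ge0$ and $|\nabla r|\le1$,
$$
\int_\Omega\lambda Q\Psi\le-\int_{\{\lambda\Psi>0\}}\langle X,\nabla(\lambda\Psi)\rangle\le\int_{\{\lambda\Psi>0\}}\lambda A\,\varphi(t)(T-t).
$$
The middle term is finite, hence so is the first. The last integrand can be positive only where $0<t<T$. At such a point,
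$$
A\varphi(t)(T-t)\le\left\{\begin{array}{ll}
AT\varphi^*(T) & \text{on }E,\\[0.15cm]
AT^{\chi+1}\varphi(t)t^{-\chi}\le\frac12Q\Psi & \text{outside }E.
\end{array}\right.
$$
Absorbing the second contribution into the left-hand side gives \eqref{eq_basic}.
\end{proof}

We shall often use the function
$$
\rho(s)=\int_0^s(1+\xi)^{-\frac{\mu}{\chi+1}}\di\xi,\qquad\text{for which}\qquad\rho'(r)^{\chi+1}=(1+r)^{-\mu}.
$$
If $\zeta>0$, then $\rho(R)\sim R^a/a$ as $R\to\infty$, with $a=\zeta/(\chi+1)$. If $\zeta=0$, then $\rho(R)=\log(1+R)$.

\section{Weak maximum principle and a-priori estimates}

\subsection{Volume growth and $\wmp$}\label{sec_proof}

We show that a counterexample to Theorem \ref{teo_main} forces the volume to grow too fast. We use the convention $0^0=1$.

\begin{proposition}\label{prop_volume}
In the setting of Section \ref{sec_basic}, let $\gamma=0$ and $k=K(1+r)^{-\mu}$ with $K>0$. Suppose that $u\le\beta(1+r)^\sigma$ on $M$, for some $\beta>0$ and $\sigma\ge0$. Then there is $c=c(\chi,\mu)>0$ such that:
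\begin{itemize}
\item[(a)] if $\chi\sigma<\zeta$, then $d_\sigma\ge cK\beta^{-\chi}$;
\item[(b)] if $\sigma=\zeta=0<\chi$, then $d_\sigma=\infty$;
\item[(c)] if $\chi\sigma=\zeta$ and either $\sigma>0$ or $\chi=0$, then $d_\sigma\ge d^*_\sigma+cK(\sigma\beta)^{-\chi}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Cases (a) and (b).} For large $R$, set
$$
S=\beta(1+R)^\sigma,\qquad N=\frac{K\rho(R)^{\chi+1}}{2^{2\chi+3}S^\chi},\qquad z=3+\frac uS-\frac{4\rho(r)}{\rho(R)}.
$$
In case (a) we have $N\sim cK\beta^{-\chi}R^{\zeta-\chi\sigma}$, and in case (b) we have $N\asymp(\log R)^{\chi+1}$. In both cases $N/\log R\to\infty$.

Let $\Psi=z_+^N$ on $B_R$ and $\Psi=0$ elsewhere. This function is Lipschitz because $z\le0$ on $\partial B_R$. Lemma \ref{lem_basic} applies with
$$
A=\frac{Nz^{N-1}}{S},\qquad T=\frac{4S\rho'(r)}{\rho(R)},\qquad2AT^{\chi+1}=k\,z^{N-1}.
$$
Therefore $0<z<1$ on $E$. By \eqref{phistar}, $AT\varphi^*(T)\le R^C$ on $E$. On the other hand, $z\ge e$ on $\Omega\cap B_{R_0}$ for large $R$. Thus \eqref{eq_basic} and \eqref{mass} give
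$$
I_0\,e^N\le2R^C\,\vol(B_R).
$$
Taking logarithms proves (a) and (b).

\medskip
\noindent\textbf{Case (c).} Suppose first that $\sigma>0$. Set
$$
v=2\beta(1+r)^\sigma-u,\qquad\tau=\frac{K}{2^{\chi+3}\beta^\chi\sigma^{\chi+1}},\qquad\Psi=\big(v^{-\tau}-(\beta R^\sigma)^{-\tau}\big)_+.
$$
Since $v\ge\beta(1+r)^\sigma$, the function $\Psi$ is supported in $B_R$. Lemma \ref{lem_basic} applies with
$$
A=\tau v^{-\tau-1},\qquad T=2\beta\sigma(1+r)^{\sigma-1}.
$$
The relation $\chi\sigma=\zeta$ reads $(\sigma-1)(\chi+1)-\sigma=-\mu$. Hence the same lower bound on $v$ gives
$$
2AT^{\chi+1}\le2^{\chi+2}\tau\beta^\chi\sigma^{\chi+1}(1+r)^{-\mu}v^{-\tau}=\tfrac12k\,v^{-\tau}.
$$
It follows that $2^{-1/\tau}\beta R^\sigma<v<\beta R^\sigma$ on $E$. As $v\asymp(1+r)^\sigma$ on $\Omega$, we have $1+r\asymp R$ on $E$. By \eqref{phistar} and the definition of $d_\sigma^*$,
$$
AT\varphi^*(T)\le CR^{-\sigma\tau-1}\varphi^*\big(CR^{\sigma-1}\big)\le CR^{-\sigma\tau-d_\sigma^*}\qquad\text{on }E.
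$$
For large $R$, $\Psi$ is bounded below on $B_{R_0}$ by a positive constant independent of $R$. Thus \eqref{eq_basic} and \eqref{mass} give $\vol(B_R)\ge C^{-1}R^{d_\sigma^*+\sigma\tau}$. This proves (c), because $\sigma\tau=2^{-\chi-3}K(\sigma\beta)^{-\chi}$.

If $\sigma=\chi=\zeta=0$, then $u\le\beta(1+r)^{\sigma'}$ and $d_{\sigma'}=d_0$ for each $\sigma'>0$. We apply the above to $\sigma'$ and let $\sigma'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Suppose that $u^*=\infty$ or $f(u^*)>0$. In either case $f(u)$ is bounded below by a positive constant on $\{u>\gamma_1\}$, for some $\gamma_1<u^*$. By \eqref{structure}, inequality \eqref{level} holds on that set with $k=K(1+r)^{-\mu}$, for some $K>0$.

Fix $\beta>0$. By (i) or (ii), the number
$$
\gamma_2=\sup_M\big[u-\beta(1+r)^\sigma\big]
$$
is finite. Moreover $\gamma_2<u^*$, since $\gamma_2\le u^*-\beta$ when $u^*$ is finite. Therefore $u-\max\{\gamma_1,\gamma_2\}$ satisfies the assumptions of Proposition \ref{prop_volume}, with $K$ independent of $\beta$.

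If $\chi>0$, letting $\beta\to0$ in the proposition gives $d_\sigma=\infty$. If $\chi=0$, we get $d_\sigma>0$ for $\mu<1$ and $d_\sigma>d_\sigma^*$ for $\mu=1$. Each conclusion contradicts \eqref{V}.

If only $u_+=O(r^\sigma)$, then $\gamma_2$ is still finite for large $\beta$. When $\chi\sigma=\zeta$, case (c) then contradicts $d_\sigma\le d_\sigma^*$. For the last assertion, we apply the result also to $-u$, which solves $(P_=)$ with $f(s)$ replaced by $-f(-s)$.
\end{proof}

\begin{remark}
\emph{The proof uses only that $r\ge0$ is proper and $1$-Lipschitz. In particular the origin may be a relatively compact set, as allowed in \cite{BMPR}.}
\end{remark}

\subsection{Explicit constants}

The numerical factors above were chosen for brevity. Leaving them free shows that the method loses nothing quantitatively. Recall that $a=\zeta/(\chi+1)$.

\begin{theorem}\label{teo_constants}
Let $\varphi$ satisfy \eqref{basic} and \eqref{structure}. Let $u\in\lip_\loc(M)$ be non-constant and solve \eqref{level} on a non-empty set $\{u>\gamma\}$, with $k=K(1+r)^{-\mu}$ and $K\in\R$. Suppose that $\sigma\ge0$, $\chi\sigma\le\zeta$, $d_\sigma<\infty$ and $\hat u=\limsup_{r\to\infty}u_+/r^\sigma<\infty$. Then $K\le H\hat u^\chi$, where $H=0$ if $\sigma=0<\chi$, and otherwise
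$$
H=\left\{\begin{array}{ll}
d_\sigma\,a^{\chi+1} & \text{if }\chi\sigma<\zeta,\ \sigma<a,\\[0.1cm]
d_\sigma\,\sigma^\chi(\zeta-\chi\sigma) & \text{if }\chi\sigma<\zeta,\ \sigma\ge a,\\[0.1cm]
\sigma^\chi(d_\sigma-d_\sigma^*)_+ & \text{if }\chi\sigma=\zeta.
\end{array}\right.
$$
\end{theorem}

\begin{remark}
\emph{No constant here exceeds its counterpart in \cite[Thm. 5.15]{BMPR}. For $\chi>0$ and $0<\sigma<a$, the constant there is $d_\sigma(\zeta-\chi\sigma)^{\chi+1}$. Ours improves on it, since $a<\zeta-\chi\sigma$ in this range.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{teo_constants}]
We may assume $K>0$. The case $\sigma=0<\chi$ was ruled out in the proof of Theorem \ref{teo_main}. Fix $\beta>\hat u$ and translate $u$ as in that proof, so that Proposition \ref{prop_volume} applies.

Let $c_\chi=\max_{\xi\in[0,1]}\xi^\chi(1-\xi)$ and $\theta\in(0,1)$. Since $t^\chi(T-t)\le c_\chi T^{\chi+1}$, the proof of Lemma \ref{lem_basic} gives \eqref{eq_basic} with $(1-\theta)^{-1}$ in place of the factor $2$ and with $E=\{0<\theta k\Psi<c_\chi AT^{\chi+1}\}\cap\Omega$. We use $\Psi=(e^h-1)_+$, where
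\begin{equation}\label{eikonal}
\nabla h=D(\nabla u-T\nabla r),\qquad c_\chi DT^{\chi+1}\le\theta^2k.
\end{equation}
Then $A=e^hD$, so $1<e^h<(1-\theta)^{-1}$ on $E$, and
\begin{equation}\label{eq_sharp}
\int_\Omega\lambda Q\,(e^h-1)_+\le C\int_EDT\varphi^*(T).
\end{equation}
For $s\in(0,1)$ put $K'=\theta^2Ks^\chi(1-s)/c_\chi$. By choosing $\theta$ and $s$, we can make $K'$ arbitrarily close to $K$.

\medskip
\noindent\textbf{The range $\sigma<a$.} With $S=\beta(1+R)^\sigma$ and $N=K'\rho(R)^{\chi+1}S^{-\chi}$, take
$$
h=\frac{N}{1-s}\left(1-s+\frac{su}{S}-\frac{\rho(r)}{\rho(R)}\right)\qquad\text{on }B_R,
$$
and extend $\Psi$ by zero. Then \eqref{eikonal} holds with $D=Ns/((1-s)S)$ and $T=S\rho'(r)/(s\rho(R))$. On $\Omega\cap B_{R_0}$ we have $h\ge(1-o(1))N$, while the right-hand side of \eqref{eq_sharp} is at most $R^C\vol(B_R)$. Hence $d_\sigma\ge K'\beta^{-\chi}a^{-\chi-1}$.

\medskip
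\noindent\textbf{The range $\sigma\ge a$, $\sigma>0$.} Now $\nu=\zeta/\sigma-\chi$ belongs to $[0,1]$. Take
$$
v=\frac{(1+r)^\sigma-su/\beta}{1-s}\ge(1+r)^\sigma,\qquad\tau=\frac{K'}{\beta^\chi\sigma^{\chi+1}},\qquad h=\tau\int_v^{R^\sigma}\xi^{\nu-1}\di\xi.
$$
Here $D=\tau sv^{\nu-1}/((1-s)\beta)$ and $T=\beta\sigma(1+r)^{\sigma-1}/s$. Condition \eqref{eikonal} follows from $v^{\nu-1}\le(1+r)^{\sigma(\nu-1)}$ and $\sigma(\nu-1)+(\sigma-1)(\chi+1)=-\mu$.

If $\nu>0$, then $h\sim(\tau/\nu)R^{\zeta-\chi\sigma}$ on $B_{R_0}$, and \eqref{eq_sharp} gives $d_\sigma\ge\tau/\nu$ as in the previous range. If $\nu=0$, then $e^h=(R^\sigma/v)^\tau$. On $E$ we have $1+r\asymp R$ and $DT\varphi^*(T)\le CR^{-d_\sigma^*}$, so $d_\sigma\ge d_\sigma^*+\sigma\tau$.

In each range the claim follows by letting $K'\to K$ and $\beta\to\hat u$. The remaining case $\sigma=\chi=\zeta=0$ is obtained by letting $\sigma\to0$, as in Proposition \ref{prop_volume}.
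\end{proof}

\section{The Keller-Osserman condition and $\slio$}

We repeat the first part of Proposition \ref{prop_volume}, with $u/S$ replaced by a bounded increasing function of $u$.

\begin{proof}[Proof of Theorem \ref{teo_KO}]
By Theorem \ref{teo_main}, it suffices to show that $u^*<\infty$. Suppose not. Then \eqref{level} holds for every large $\gamma>0$ with $k=K(1+r)^{-\mu}u^\omega$, where $K>0$ is independent of $\gamma$. Set $\theta=(\omega-\chi)/(\chi+1)>0$ and
$$
y=\left(\frac{\gamma}{\max\{u,\gamma\}}\right)^{\theta},\qquad z=4-y-\frac{4\rho(r)}{\rho(R)},\qquad N=\frac{K\theta^\chi\gamma^{\omega-\chi}\rho(R)^{\chi+1}}{2^{2\chi+3}}.
$$
For large $R$, the function $\Psi=z_+^N$ is Lipschitz and supported in $B_R$. On $\Omega$ we have $\gamma^{\omega-\chi}=u^{\omega-\chi}y^{\chi+1}$, so Lemma \ref{lem_basic} applies with
$$
A=Nz^{N-1}\frac{\theta y}{u},\qquad T=\frac{4\rho'(r)}{\rho(R)}\,\frac{u}{\theta y},\qquad2AT^{\chi+1}=k\,y\,z^{N-1}.
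$$
Therefore $0<z<y<1$ on $E$. Since $u/y=\gamma y^{-1-1/\theta}$, by \eqref{phistar} there is $j=j(\chi,\mu,\bar p)$ such that
$$
AT\varphi^*(T)\le C_\gamma R^j\,y^{N-1-(1+1/\theta)(\bar p-1)}\le C_\gamma R^j\qquad\text{on }E.
$$
The second inequality holds for large $R$, because $N\to\infty$. Also, $z\ge e$ on $\Omega\cap B_{R_0}$ for large $R$. Thus \eqref{eq_basic} and \eqref{mass} give
$$
I_0\,e^N\le2C_\gamma R^j\,\vol(B_R).
$$
For large $R$, $\rho(R)^{\chi+1}$ is bounded below by a positive multiple of $R^\zeta$ if $\zeta>0$, and by $\log R$ if $\zeta=0$. In both cases we obtain $d_0\ge c\gamma^{\omega-\chi}-j$, with $c>0$ independent of $\gamma$. Letting $\gamma\to\infty$ gives $d_0=\infty$, which contradicts $(V_0)$.
\end{proof}

\begin{remark}
\emph{The bound $u^*<\infty$ used only $d_0<\infty$, even for $\chi=0$. At the endpoint $\chi=0$, $\mu=1$, Step 5 in the proof of \cite[Prop. 8.36]{BMPR} uses $\vol(B_R)=O(R^p)$ along a sequence of radii. This is more than the hypothesis $d_0\le p$ provides, and the argument above avoids it.}
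\end{remark}

\section{Explicit Khas'minskii potentials and $\smp$}\label{sec_SMP}

This section is independent of the previous ones. In \cite{BMPR}, the barrier for Theorem \ref{teo_SMP} solves a singular boundary value problem obtained from the Leray-Schauder theorem, and its divergence is deduced from Theorem \ref{teo_main}. We write a barrier down directly. Two standard facts are needed.
\begin{itemize}
\item[-] \emph{Laplacian comparison} \cite[Ch. 2]{PRSbook}. Under \eqref{ricci}, $\Delta r\le Lr^{\alpha/2}$ weakly on $M\setminus\overline B_1$, for some $L>0$. If $\alpha=-2$, one can take $L=(m-1)\bar\kappa$.
\item[-] \emph{Hopf's principle} \cite{PuRS}. If $\varphi$ is strictly increasing, a $C^1$ solution of $\Delta_\varphi u\ge0$ on a connected open set that attains its supremum is constant.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{teo_SMP}]
Suppose that the inequality holds on $\Omega_{\eta,\eps}$ with $K>0$. This is vacuously true if the set is empty, so a contradiction proves both claims. The maximum points of $u$ lie in $\Omega_{\eta,\eps}$. By Hopf's principle they form an open and closed set, which must be empty. Hence we can fix $\eta'\in(\eta,u^*)$ with $u<\eta'$ on $\overline B_1$.

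For small $\delta>0$, define $w$ on $[1,\infty)$ by $w(1)=0$ and
$$
w'(s)=\frac{\delta}{s}\quad\text{if }\chi>0,\qquad\quad\varphi\big(w'(s)\big)=\delta s^{1-p}\quad\text{if }\chi=0.
$$
In both cases $w'>0$, the function $\varphi(w')$ is $C^1$ and decreasing, and $\sup w'\to0$ as $\delta\to0$. Moreover $w\to\infty$ at infinity; for $\chi=0$ this follows from $\varphi(s)\le Cs^{p-1}$ on $[0,1]$. The function $\bar w=w(r)$ satisfies, weakly on $M\setminus\overline B_1$,
$$
\Delta_\varphi\bar w\le\big(\varphi(w')\big)'+Lr^{\alpha/2}\varphi(w')\le\left\{\begin{array}{ll}
C\delta^\chi r^{\alpha/2-\chi}\,l(w') & \text{if }\chi>0,\\[0.1cm]
0 & \text{if }\chi=0,
\end{array}\right.
$$
with $C$ independent of $\delta$. In the second case we used $L\le p-1$. Since $\alpha/2-\chi\le-\mu$, we can fix $\delta$ so small that
$$
w'<\eps,\qquad\Delta_\varphi\bar w\le\tfrac K2\,b\,l(w'),\qquad u-\bar w>\eta'\ \text{ somewhere}.
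$$

The function $u-\bar w$ attains its maximum $c>\eta'$ on a compact set $\Gamma\subset M\setminus\overline B_1$. At each $x\in\Gamma$ we have $u>\eta$ and $|\nabla u|=w'(r)$. To see the latter also on the cut-locus, use Calabi's trick: replace $r$ by $r(q)+\mathrm{dist}(q,\cdot)$, with $q$ an interior point of a minimizing geodesic from the origin to $x$. This function is smooth near $x$ and touches $r$ from above at $x$.

By continuity, for $c'<c$ close to $c$ the set $U=\{u-\bar w>c'\}$ is relatively compact in $\Omega_{\eta,\eps}\setminus\overline B_1$, and $l(|\nabla u|)>\frac12l(w')$ on $U$. We test the inequalities for $u$ and $\bar w$ with $(u-\bar w-c')_+$ and subtract, obtaining
$$
\int_U\left\langle\frac{\varphi(|\nabla u|)}{|\nabla u|}\nabla u-\frac{\varphi(|\nabla\bar w|)}{|\nabla\bar w|}\nabla\bar w,\ \nabla u-\nabla\bar w\right\rangle<0.
$$
The integrand is non-negative because $\varphi$ is increasing, a contradiction.
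\end{proof}

\end{document}
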